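\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the existence of dense infinite $B_h$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof that for every $h\ge 2$ some infinite $B_h$ sequence $\B$ satisfies
$$\B(x)=x^{\sqrt{(h-1)^2+1}-(h-1)+o(1)}.$$
The result is due to Ruzsa for $h=2$, to Cilleruelo and Tesoro for $h=3,4$, and to Cilleruelo in general. The only arithmetic we use is unique factorization and Chebyshev's estimate.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $h\ge2$. A set $\B$ of positive integers is called a $B_h$ sequence when no integer has two different representations
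\[
b_1+\cdots+b_h,\qquad b_1\le\cdots\le b_h,\quad b_r\in\B .
\]
Its counting function $\B(x)=|\B\cap[1,x]|$ is then $O(x^{1/h})$. Finite sets attain this order \cite{BC}, and Erd\H os conjectured that infinite ones can reach every exponent below $1/h$. The greedy algorithm only reaches $1/(2h-1)$.

For $h=2$, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a power of $\log x$ over the greedy bound, and Ruzsa \cite{R} raised the exponent to $\sqrt2-1$ by rearranging the binary digits of $\alpha\log p$, with $p$ prime and $\alpha$ random. A variant based on Gaussian primes, proposed in \cite{CR} and worked out in \cite{M}, was extended to $h=3,4$ by Cilleruelo and Tesoro \cite{CT}. Cilleruelo \cite{C} then treated every $h$ by means of discrete logarithms. His proof, also used in \cite{FRS}, is the simplest earlier one that we know. Our purpose is to obtain these results by a simpler argument.

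\begin{thm}\label{main}
Let $h\ge2$ and $c=\sqrt{(h-1)^2+1}-(h-1)$. Then some infinite $B_h$ sequence $\B$ satisfies $\B(x)=x^{c+o(1)}$. More precisely,
\[
\B(x)=x^{c}\,e^{O(\sqrt{\log x})}.
\]
\end{thm}

The general plan is Ruzsa's: attach to each prime an integer made of digits of growing length that add without carries, mark the size of the prime, and delete one term from each repeated sum. From \cite{C} we borrow the ideas of making an independent random choice for each digit and of marking every digit.

What is new is the choice of the digits and the count of the deleted terms. Our $j$-th digit comes from $\alpha_j\log p$, where the $\alpha_j$ are independent real numbers of size about $2^{j^2}$. A repeated sum then produces two close integers of limited size, together with a list of independent unlikely events, and the trivial bound for the number of such pairs of integers finishes the proof.

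In \cite{CT} a single multiplier governs all the digits. The events are therefore dependent, and this leads to lattice point estimates carried out separately for each $h$. These disappear here. Nor do we need the primitive roots, the random prime moduli or the divisor bound $\tau(n)=n^{O(1/\log\log n)}$ of \cite{C}, or the classification of repeated sums by the sizes of all their terms that both papers use. For $h=2$ the construction of \cite{C} keeps the advantage of being explicit.

The only result we quote is Chebyshev's estimate (see \cite{E})
\begin{equation}\label{cheb}
\pi(x)-\pi(x/2)\gg x/\log x\qquad(x\ge2).
\end{equation}
Implied constants may depend on $h$.

\section{The random multipliers}

Let $\alpha_1,\alpha_2,\dots$ be independent random variables, with $\alpha_j$ uniform in $[2^{j^2},2^{j^2+1}]$. Put
\[
m_j=h\,4^{j+1},\qquad \eps_j=h\,2^{-j^2}\qquad(j\ge0).
\]
For $j\ge1$ and real $\omega$, let $E_j(\omega)$ be the event
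\[
|\alpha_j\omega-nm_j|<h\quad\text{for some integer } n\ne0 .
\]

\begin{lem}\label{prob}
The event $E_j(\omega)$ is impossible unless $|\omega|>\eps_{j-1}$, and its probability is at most $\eps_j/\eps_{j-1}$.
\end{lem}

\begin{proof}
By symmetry assume $\omega\ge0$. Since $m_j\ge2h$, any admissible $n$ is positive and satisfies $nm_j/2\le nm_j-h<2^{j^2+1}\omega$. That is,
\[
1\le n<\frac{\omega}{2\eps_{j-1}},
\]
which gives the first claim. Each such $n$ confines $\alpha_j$ to an interval of length $2h/\omega$, whose probability is at most $2\eps_j/\omega$. Summing over $n$ gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

The number $c$ satisfies $1/(2h)<c<1/2$ and $c^2+2(h-1)c=1$. We will use this equation in the form
\begin{equation}\label{c}
\frac{2(h-1)}{1-c}=1+\frac1c .
\end{equation}

\subsection{Construction of the sequence}

For $k\ge2h$ let
\[
X_k=2^{c(k^2-k)},\qquad P_k=\{p\text{ prime}:\ X_k/2<p\le X_k\}.
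\]
These sets are disjoint because $X_{k+1}\ge2X_k$, and \eqref{cheb} gives $|P_k|\gg X_k/k^2$. We say that the primes of $P_k$ have \emph{level} $k$. For a positive integer $A$ and $j\ge0$, we write $A_j$ for the product, with multiplicity, of those prime factors of $A$ that lie in some $P_k$ with $k\ge j$.

Let $W_1=1$ and $W_{j+1}=2h^2m_jW_j$, so that $W_k=2^{k^2+O(k)}$. Let $d_j(p)\in\{0,\dots,m_j-1\}$ be the residue of $\lfloor\alpha_j\log p\rfloor$ modulo $m_j$, and define
\[
b_p=\sum_{j=1}^k\bigl(1+2h\,d_j(p)\bigr)W_j\qquad(p\in P_k).
\]
Thus $b_p$ has $k$ digits in the mixed radix system with place values $W_j$, and $W_k\le b_p<W_{k+1}$.

After cancelling common terms, a repeated sum takes the form
\begin{equation}\label{rel}
b_{p_1}+\cdots+b_{p_l}=b_{q_1}+\cdots+b_{q_l},\qquad 1\le l\le h,\quad p_r\ne q_s\ \text{ for all } r,s.
\end{equation}
A prime may occur several times on the same side, and we always count with multiplicity.

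\begin{lem}\label{digits}
Suppose that \eqref{rel} holds and that its largest prime has level $k$. Put $U=p_1\cdots p_l$, $V=q_1\cdots q_l$ and $\omega_j=\log(U_j/V_j)$. Then:
\begin{enumerate}
\item[i)] the two sides contain the same number of primes of each level;
\item[ii)] for each $1\le j\le k$, either $|\omega_j|<\eps_j$ or $E_j(\omega_j)$ occurs.
\end{enumerate}
\end{lem}

\begin{proof}
A sum of at most $h$ digits in place $j$ is less than $2h^2m_j=W_{j+1}/W_j$. So there are no carries, and for each $j\ge1$
\[
\sum_r\bigl(1+2h\,d_j(p_r)\bigr)=\sum_s\bigl(1+2h\,d_j(q_s)\bigr),
\]
where both sums run over the primes of level at least $j$. Reducing modulo $2h$ shows that the two sums have equally many terms, which proves i).

It follows that $\sum_r d_j(p_r)=\sum_s d_j(q_s)$, and hence
\[
\sum_r\lfloor\alpha_j\log p_r\rfloor-\sum_s\lfloor\alpha_j\log q_s\rfloor=nm_j
\]
for some integer $n$. Removing the floors adds a number in $[0,h)$ to each sum, so $|\alpha_j\omega_j-nm_j|<h$. If $n=0$ then $|\omega_j|<h/\alpha_j\le\eps_j$. Otherwise $E_j(\omega_j)$ occurs.
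\end{proof}

Let $\Bad_k$ be the set of $p\in P_k$ that are the largest prime in some equation \eqref{rel}. The next lemma, proved in \S\ref{count}, says that on average there are few of them.

\begin{lem}\label{mean}
We have $\E\,|\Bad_k|\ll k\,2^{-k}X_k$.
\end{lem}

\subsection{End of the proof}

By Lemma \ref{mean},
\[
\E\sum_{k\ge 2h}\frac{|\Bad_k|}{|P_k|}\ll\sum_k k^32^{-k}<\infty .
\]
So we can fix the $\alpha_j$ in such a way that $|\Bad_k|\le|P_k|/2$ for all large $k$. Let
\[
\B=\bigcup_{k\ge2h}\{b_p:\ p\in P_k\setminus\Bad_k\}.
\]
The remaining primes satisfy no equation \eqref{rel}. Hence their $b_p$ are distinct (this is the case $l=1$), and $\B$ is a $B_h$ sequence.

Given a large $x$, choose $k$ with $W_{k+1}\le x<W_{k+2}$. Every prime of level $k$ has $b_p\le x$, and no prime of level above $k+1$ does. Therefore
\[
X_k/k^2\ll|P_k|/2\le\B(x)\le X_{k+1}.
\]
Thus $\B(x)=2^{ck^2+O(k)}$, while $x=2^{k^2+O(k)}$, and the theorem follows. \qed

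\section{Proof of Lemma \ref{mean}}\label{count}

Fix $k\ge 2h$ and put $Y=(hX_k^{h-1})^{1/(1-c)}$. By \eqref{c},
\begin{equation}\label{Y}
Y^2\ll X_k^{1+1/c}=2^{k^2-k}X_k .
\end{equation}

\subsection{From a bad prime to two close integers}

\begin{lem}\label{pair}
If $p\in\Bad_k$, then there are an index $0\le j\le k$ and positive integers $A,A'$ such that $p$ is the largest prime factor of $AA'$ and
\begin{enumerate}
\item[i)] $A\le Y$ and $0<|A-A'|\le 2^{-j^2}Y$;
\item[ii)] $E_i\bigl(\log(A_i/A'_i)\bigr)$ occurs for every $i$ with $j<i\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an equation \eqref{rel} with largest prime $p$, and keep the notation of Lemma \ref{digits}. Primes of equal level differ by a factor less than $2$, so part i) of that lemma gives $|\omega_0|\le h\log2<\eps_0$. We may therefore define
\[
j=\max\{i:\ 0\le i\le k,\ |\omega_i|<\eps_i\},\qquad A=U_j,\qquad A'=V_j .
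\]
Then $p$ is the largest prime factor of $AA'$. It divides only one of $A$ and $A'$, so $A\ne A'$. For $i>j$ we have $\log(A_i/A_i')=\omega_i$, so ii) follows from the maximality of $j$ and Lemma \ref{digits} ii).

We claim that some prime in the equation has level exactly $j$. If $j=k$, take $p$. If $j<k$, then $E_{j+1}(\omega_{j+1})$ occurs, and Lemma \ref{prob} gives $|\omega_{j+1}|>\eps_j>|\omega_j|$. Thus $\omega_{j+1}\ne\omega_j$, which proves the claim.

By Lemma \ref{digits} i), both $A$ and $A'$ then have a prime factor of level $j$. So $N=\max(A,A')$ satisfies $N\le X_k^{h-1}X_j$. On the other hand, the mean value theorem gives
\begin{equation}\label{close}
1\le|A-A'|\le N|\omega_j|<2^{-j^2}hN .
\end{equation}
Hence $X_j\le2^{cj^2}\le(hN)^c$, and so $hN\le hX_k^{h-1}(hN)^c$. This says that $hN\le Y$, and i) now follows from \eqref{close}.
\end{proof}

\subsection{Counting the pairs}

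Condition i) of Lemma \ref{pair} does not involve the multipliers, and for each $j$ at most $2\cdot2^{-j^2}Y^2$ pairs $(A,A')$ satisfy it. For a fixed triple $(j,A,A')$ the events in ii) are independent, since they involve different multipliers. By Lemma \ref{prob}, they all occur with probability at most
\[
\prod_{i=j+1}^k\frac{\eps_i}{\eps_{i-1}}=2^{j^2-k^2}.
\]
Each triple accounts for at most one prime $p$. Using \eqref{Y} we conclude that
\[
\E\,|\Bad_k|\le\sum_{j=0}^k2\cdot2^{-j^2}Y^2\cdot2^{j^2-k^2}
=2(k+1)\,2^{-k^2}Y^2\ll k\,2^{-k}X_k ,
\]
which is Lemma \ref{mean}. \qed

\end{document}
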